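\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\thick}{\text{-thick}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}

\title{{\sc convergence of horizontal curves without collars}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rupflin and Topping that a horizontal curve of hyperbolic metrics of finite length converges, at a quantified rate, to a complete hyperbolic metric with cusps. One count of points in the universal cover replaces the collar lemma, the thick-thin decomposition and Deligne-Mumford compactness.
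\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected oriented surface of genus $\ga\geq2$. A path of finite Weil-Petersson length in the Teichm\"uller space of $M$ has a limit, which may be a surface with nodes \cite{Masur}. This describes hyperbolic metrics only up to diffeomorphism. When the metrics are the domain of a geometric flow, as in \cite{global}, one needs the tensors themselves to converge. Rupflin and Topping \cite{RT} showed that they do, provided they move orthogonally to the orbits of the diffeomorphism group.

\begin{defn}
A smooth family $g(t)$, $t\in[0,T)$, of metrics of curvature $-1$ on $M$ is a \emph{horizontal curve} if each $\pt g(t)$ is the real part of a holomorphic quadratic differential on $(M,g(t))$. The length remaining at time $t$ is
$$\cl(t):=\int_t^T\|\pt g(\tau)\|_{L^2(M,g(\tau))}\,d\tau .$$
\end{defn}

The $\de$-thick part of a surface is the set where $\inj\geq\de$. For a tensor $\Omega$ we put $|\Omega|_{C^k(g)}:=\sum_{l=0}^k|\nabla_g^l\Omega|_g$, and $\|\Omega\|_{C^k(E,g)}$ is the supremum of this function over $E$. Our purpose is to reprove the following result in full.

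\begin{thm}[{Rupflin-Topping \cite[Theorem 1.2]{RT}}]\label{main}
Let $g(t)$, $t\in[0,T)$, be a horizontal curve on $M$ with $\cl(0)<\infty$. As $t\uparrow T$, the metrics $g(t)$ converge smoothly locally on a nonempty open set $\cu\subset M$ to a complete hyperbolic metric $h$ with finite area and cusp ends. Moreover, with $K_0=K_0(\ga)>0$ the constant of Lemma \ref{inj_lem}, the following hold.
\begin{enumerate}
\item[(i)] The set $M\setminus\cu$ has $\kappa\leq3(\ga-1)$ connected components. Conformally, $(\cu,h)$ consists of $m$ closed Riemann surfaces, $1\leq m\leq2(\ga-1)$, with $2\kappa$ punctures altogether. If $\cu\neq M$, each of them has genus less than $\ga$.
\item[(ii)] Let $\ci$ be the extension of $\inj_h$ by zero to $M$. Then $\inj_{g(t)}\to\ci$ uniformly, and
$$\big\|[\inj_{g(t)}]^{1/2}-\ci^{1/2}\big\|_{C^0(M)}\leq K_0\cl(t).$$
\item[(iii)] Let $k\geq0$ be an integer, and let $\de>0$ and $t_0\in[0,T)$ satisfy $(2K_0\cl(t_0))^2<\de$. Then for all $s,t\in[t_0,T)$ we have $\de\thick(M,g(s))\subset\cu$ and
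\begin{align*}
\|g(t)-h\|_{C^k(\de\thick(\cu,h),h)}&\leq C\de^{-1/2}\cl(t),\\
\|g(t)-h\|_{C^k(\de\thick(M,g(s)),g(s))}&\leq C\de^{-1/2}\cl(t),
\end{align*}
where $C$ depends only on $k$ and $\ga$.
\end{enumerate}
\end{thm}

The proof in \cite{RT} uses explicit formulae on collars three times: to bound $\pt g$ pointwise, to bound the rate of change of the injectivity radius, and to show that $h$ is complete. It then obtains (i) from Deligne-Mumford compactness and the collar lemma. Two of its estimates have since been sharpened. Bridgeman and Wu \cite{BW} bound quadratic differentials on thin parts with a universal constant, by Fourier expansion on collars. Using this and the geometry of short loops in collars, Wu \cite{Wu} makes the Lipschitz constant of $\inj^{1/2}$ independent of the genus.

We do not pursue such constants, and we never decompose the surfaces $(M,g(t))$. Instead we measure $\pt g$ by its $L^2$ norm $F(t,x)$ on a ball of fixed radius about a lift of $x$ to the universal cover. This quantity controls $\pt g$ and $\pt\log\inj$ at $x$, and counting lifts bounds it in two ways. The pointwise bound yields the rates in (ii) and (iii). The bound in $L^2(M)$ shows that $\log\inj_{g(t)}$ stays bounded in $L^2(M)$, so that $M\setminus\cu$ has measure zero. Once we know that no area is lost, (i) follows from Gauss-Bonnet, and no compactness theorem is needed. Apart from basic Riemannian and hyperbolic geometry, we quote only the classical description of a single hyperbolic surface of finite area, stated in the appendix.

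Several ingredients are borrowed. From \cite{RT} we keep elliptic estimates on the universal cover, differentiation along a shortest loop, and the Gronwall argument of Lemma \ref{gronwall}. Unfolding and packing are standard in lattice point counting, and iterating a short loop to relate volume to injectivity radius is familiar from Cheeger, Gromov and Taylor \cite{CGT}. Convergence almost everywhere as a consequence of finite $L^2$ length appears, for the metrics themselves, in Clarke's work \cite{Clarke}. We have not seen elsewhere the estimate \eqref{log_est}, or its use to determine the topology of the limit.

\section{Counting lifts and the injectivity radius}\label{count_sect}

Real parts of quadratic differentials are trace free. The area measure $\mu$ of a horizontal curve is therefore independent of $t$, and $\mu(M)=4\pi(\ga-1)$. We abbreviate $r_t:=\inj_{g(t)}$, a positive continuous function on $M$. This section proves the following estimates, of which \eqref{Ck_est} and \eqref{root_est} are Lemmata 2.6 and 2.2 of \cite{RT}.

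\begin{lemma}\label{inj_lem}
Let $g(t)$ be a horizontal curve on $M$ with $\cl(0)<\infty$. For $k\geq0$, $x\in M$ and $0\leq t\leq s<T$ we have
\begin{align}
|\pt g(t)|_{C^k(g(t))}(x)&\leq C\,r_t(x)^{-1/2}\|\pt g(t)\|_{L^2(M,g(t))},\label{Ck_est}\\
\|r_s^{1/2}-r_t^{1/2}\|_{C^0(M)}&\leq K_0\,(\cl(t)-\cl(s)),\label{root_est}\\
\|\log r_s-\log r_t\|_{L^2(\mu)}&\leq K_1\,(\cl(t)-\cl(s)),\label{log_est}
\end{align}
where $C=C(k,\ga)$, and $K_0,K_1>0$ depend only on $\ga$.
\end{lemma}

\begin{rmk}\label{inj_rmk}
On a complete hyperbolic surface, $\exp_x$ is a universal covering of the component of $x$. Hence $2\inj(x)$ is the least length of a vector $v\neq0$ with $\exp_xv=x$, and also the least length of a noncontractible loop based at $x$. A ball of radius $R$ in the hyperbolic plane $\Hyp$ has area $V(R):=2\pi(\cosh R-1)\geq\pi R^2$. Comparing with $\mu(M)$ gives $\inj\leq2\sqrt{\ga-1}\leq\ga$ for every hyperbolic metric on $M$.
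\end{rmk}

We first consider a single hyperbolic metric on $M$, with universal covering $P:\Hyp\to M$. Let $n_R(x,y)$ be the number of lifts of $y$ in the open ball $B(\tilde x,R)$ about a lift $\tilde x$ of $x$. This is the number of geodesic arcs from $x$ to $y$ of length less than $R$, so it is symmetric in $x$ and $y$. For continuous $f:M\to\mathbb R$ we have
\begin{equation}\label{unfold}
\int_{B(\tilde x,R)}f\circ P=\int_Mn_R(x,y)f(y)\,d\mu(y).
\end{equation}

\begin{lemma}\label{count_lem}
For each $R>0$ there is $C=C(R,\ga)$ such that, for every hyperbolic metric on $M$,
\begin{enumerate}
\item[(a)] $\int_Mn_R(x,y)\,d\mu(x)=V(R)$ for all $y$;
\item[(b)] $n_R(x,y)\leq C/\inj(x)$ for all $x,y$;
\item[(c)] $\inj(x)\leq C\inj(y)$ whenever $\dist(x,y)<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from symmetry and \eqref{unfold} with $f=1$.

For (b), let $D$ be the Dirichlet domain, consisting of the points strictly closer to $\tilde x$ than to any other lift of $x$. It is open and convex, it contains $B(\tilde x,\inj(x))$, and $P$ is injective on it. Its area is $\mu(M)\geq4\pi>V(1)$, so it also contains a point at distance $1$ from $\tilde x$. By convexity, $D$ contains an open triangle $\Delta$ with a right angle at $\tilde x$ and legs of lengths $1$ and $\inj(x)$. As $\inj(x)\leq\ga$, we have $\Delta\subset B(\tilde x,\ga)$ and
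$$\mu(P(\Delta))=\operatorname{Area}(\Delta)=2\arctan\big(\tanh\tfrac12\,\tanh\tfrac{\inj(x)}2\big)\geq c\inj(x),\qquad c=c(\ga)>0.$$
For $z\in P(\Delta)$ the triangle inequality gives $n_R(x,y)\leq n_{R+\ga}(z,y)$. Integrating over these $z$ and using (a), we obtain $c\inj(x)\,n_R(x,y)\leq V(R+\ga)$.

For (c), go from $x$ to $y$ along a path of length less than $R$, and then $j$ times round a shortest noncontractible loop at $y$, where $0\leq j\leq1/\inj(y)$. These paths are shorter than $R+2$. No two are homotopic, since $\pi_1(M)$ is torsion free. Thus $1/\inj(y)\leq n_{R+2}(x,y)$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inj_lem}]
Using the covering and the counting function of $g(t)$, define $F\geq0$ by
$$F(t,x)^2:=\int_{B(\tilde x,\ga+1)}|\pt g|^2\circ P=\int_Mn_{\ga+1}(x,y)\,|\pt g|^2(y)\,d\mu(y).$$
Writing the first integral in normal coordinates at $x$ shows that $F$ is continuous. Parts (b) and (a) of Lemma \ref{count_lem} give, respectively,
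\begin{equation}\label{F_est}
F(t,x)\leq C\,r_t(x)^{-1/2}\|\pt g\|_{L^2},\qquad
\|F(t,\cdot)\|_{L^2(\mu)}=V(\ga+1)^{1/2}\|\pt g\|_{L^2}.
\end{equation}
In the disc model with $\tilde x=0$, the tensor $\pt g$ lifts to $\operatorname{Re}(\psi\,dz^2)$ with $\psi$ holomorphic, and its norm is a fixed multiple of $(1-|z|^2)^2|\psi|$. The Cauchy estimates on the fixed discs $\overline{B(0,\ga)}\subset B(0,\ga+1)$ therefore give
\begin{equation}\label{cauchy}
|\pt g|_{C^k(g(t))}(y)\leq C(k,\ga)\,F(t,x)\qquad\text{whenever }\dist_{g(t)}(x,y)\leq\ga.
\end{equation}
Taking $y=x$ and using \eqref{F_est} proves \eqref{Ck_est}.

Now fix $x$. On a compact time interval $|\pt g|$ is bounded, so the logarithms of the lengths of all loops are uniformly Lipschitz in $t$. By Remark \ref{inj_rmk}, $t\mapsto\log r_t(x)$ is then locally Lipschitz. Let $t>0$ be a time at which it is differentiable, and let $\sigma$ be a shortest noncontractible loop at $x$ for $g(t)$, with unit speed. The function $s\mapsto\operatorname{Length}_{g(s)}(\sigma)-2r_s(x)$ is nonnegative and vanishes at $s=t$, so
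$$2\,\pt r_t(x)=\frac12\int_0^{2r_t(x)}\pt g(\sigma',\sigma').$$
Since $\sigma$ stays within distance $r_t(x)\leq\ga$ of $x$, \eqref{cauchy} yields
\begin{equation}\label{dlog}
|\pt\log r_t(x)|\leq C(\ga)\,F(t,x).
\end{equation}
By the first part of \eqref{F_est}, this implies $|\pt r_t(x)^{1/2}|\leq K_0\|\pt g\|_{L^2}$, which integrates to \eqref{root_est}. If instead we integrate \eqref{dlog} in time and take the $L^2(\mu)$ norm, then Minkowski's inequality and the second part of \eqref{F_est} give \eqref{log_est}.
\end{proof}

\section{Construction of the cusped limit}\label{limit_sect}

To integrate \eqref{Ck_est} we must compare $C^k$ norms taken at different times. This is a standard computation, cf.\ \cite[Lemma 3.3]{RT}.

\begin{lemma}\label{gronwall}
Suppose that $\int_{t_0}^T|\pt g|_{C^k(g(t))}(x)\,dt\leq A$ at some point $x$. Then every smooth $(0,2)$-tensor $\Omega$ satisfies
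$$|\Omega|_{C^k(g(s))}(x)\leq C(k,A)\,|\Omega|_{C^k(g(t))}(x)\qquad\text{for all }s,t\in[t_0,T).$$
\end{lemma}

\begin{proof}
Write $*$ for a universal linear combination of metric contractions. The time derivative of the Levi-Civita connection is linear in $\nabla\pt g$, so $\pt\nabla\omega=\nabla\pt\omega+\nabla\pt g*\omega$ for any family of tensors $\omega$. By induction, $\pt\nabla^l\Omega=\sum_{i=1}^l\nabla^i\pt g*\nabla^{l-i}\Omega$. Hence $N(t):=\sum_{l=0}^k|\nabla^l\Omega|^2_{g(t)}(x)$ satisfies $|N'|\leq C(k)\,|\pt g|_{C^k(g(t))}(x)\,N$, and Gronwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{root_est}, $r_t$ converges uniformly as $t\uparrow T$ to a continuous function $r_T\geq0$, and
\begin{equation}\label{root_lim}
\|r_s^{1/2}-r_t^{1/2}\|_{C^0(M)}\leq K_0\cl(t)\qquad\text{for }t\leq s\leq T.
\end{equation}
Let $\cu$ be the open set $\{r_T>0\}$. By \eqref{log_est} and Fatou's lemma, $\log r_T\in L^2(\mu)$. Consequently
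\begin{equation}\label{null}
\mu(M\setminus\cu)=0,
\end{equation}
and in particular $\cu$ is nonempty.

\medskip\noindent\emph{Convergence.}
Let $(2K_0\cl(t_0))^2<\de$, and let $E$ be the set of points at which $r_s\geq\de$ for some $s\in[t_0,T]$. By \eqref{root_lim}, $r_t\geq\de/4$ on $E$ for \emph{every} $t\in[t_0,T]$. Thus $E\subset\cu$, and \eqref{Ck_est} gives
$$\int_t^T|\pt g(\tau)|_{C^k(g(\tau))}\,d\tau\leq C\de^{-1/2}\cl(t)\leq\frac{C}{2K_0}\qquad\text{on }E,\text{ for }t\in[t_0,T).$$
Lemma \ref{gronwall}, applied to $\Omega=\pt g(\tau)$, lets us replace the norm in the integrand by that of any fixed $g(s)$ with $s\in[t_0,T)$. Therefore
\begin{equation}\label{cauchy_seq}
\|g(t')-g(t)\|_{C^k(E,g(s))}\leq C\de^{-1/2}\cl(t)\qquad\text{for }t_0\leq t\leq t'<T,
\end{equation}
with $C=C(k,\ga)$. Any compact subset of $\cu$ lies in such a set $E$: take $\de$ to be the minimum of $r_T$ on it, and then take $t_0$ large. So $g(t)$ converges smoothly locally on $\cu$ to a tensor $h$. In any chart $h$ is positive semidefinite and has the same determinant as $g(0)$. It is thus a metric, necessarily hyperbolic, with area measure $\mu$.

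Letting $t'\uparrow T$ in \eqref{cauchy_seq} gives the second estimate of (iii). Letting also $s\uparrow T$ at each point of $E$ gives the first, on the set $\{r_T\geq\de\}$. In view of \eqref{root_lim}, both (ii) and (iii) will follow once we know that $r_T=\inj_h$ on $\cu$.

\medskip\noindent\emph{Completeness and the injectivity radius of $h$.}
Fix $x\in\cu$. A path in $\cu$ from $x$ to $y$ of $h$-length less than $R$ also has $g(t)$-length less than $R$ for $t$ near $T$. Passing to the limit in Lemma \ref{count_lem}(c) gives $r_T(y)\geq r_T(x)/C(R,\ga)$. Each $h$-ball about $x$ thus lies in a compact subset of $\cu$, so $h$ is complete.

Let $e_t$ and $e_T$ be the exponential maps of $g(t)$ and $h$ at $x$. By completeness and continuous dependence for the geodesic equation, $e_t\to e_T$ in $C^1_{loc}(T_xM)$. We now use Remark \ref{inj_rmk}. Choose $v_t$ with $e_t(v_t)=x$ and $|v_t|_{g(t)}=2r_t(x)$. A subsequential limit $v$ has $e_T(v)=x$ and $|v|_h=2r_T(x)>0$, so $\inj_h(x)\leq r_T(x)$. Conversely, choose $w$ with $e_T(w)=x$ and $|w|_h=2\inj_h(x)$. As $e_T$ is a local diffeomorphism, the inverse function theorem provides $w_t\to w\neq0$ with $e_t(w_t)=x$. Hence $r_T(x)\leq\inj_h(x)$.

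\medskip\noindent\emph{Topology.}
By Theorem \ref{finite_area}, each component of $(\cu,h)$ has cusp ends and is conformally a closed surface of some genus $\ga_i$ with $p_i$ punctures. Its area is $2\pi a_i$, where $a_i:=2\ga_i-2+p_i\geq1$. By \eqref{null}, $\sum a_i=2(\ga-1)$. There are therefore $m\leq2(\ga-1)$ components, and
$$\kappa:=\tfrac12\sum p_i\leq\tfrac12\sum(a_i+2)\leq\tfrac32\sum a_i=3(\ga-1).$$
If $\cu=M$, then $\kappa=0$ and we are done. Otherwise no component is compact, since $M$ is connected. Then $p_i\geq1$ and $2\ga_i-2<a_i\leq2\ga-2$, so $\ga_i<\ga$.

It remains to show that $M\setminus\cu$ has exactly $\kappa$ components. For small $\ep>0$, let $W_\ep$ be the union of $M\setminus\cu$ with the $2\kappa$ closed cusps of $(\cu,h)$ whose boundaries have length $\ep$. Its complement is the interior of a compact subsurface of $\cu$, so $W_\ep$ is a compact subsurface of $M$ bounded by $2\kappa$ horocycles. Let $W$ be a component of $W_\ep$, with $b\geq1$ boundary circles. It consists of $b$ cusps and a null set, so $\mu(W)=b\ep$. Apply Gauss-Bonnet to $(W,g(t))$, writing $k_{g(t)}$ for geodesic curvature. Since $g(t)\to h$ smoothly near $\partial W$, we find
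$$2\pi\chi(W)=-\mu(W)+\int_{\partial W}k_{g(t)}\longrightarrow-b\ep+b\ep=0.$$
Being orientable with nonempty boundary, $W$ is an annulus. So $W_\ep$ consists of $\kappa$ disjoint annuli. For $\ep'<\ep$, each of these contains exactly two boundary circles of $W_{\ep'}$, and hence exactly one annulus of $W_{\ep'}$. Thus $M\setminus\cu=\bigcap_{\ep'}W_{\ep'}$ meets each of the $\kappa$ annuli in a decreasing intersection of nonempty compact connected sets, which is nonempty and connected. This proves (i).
\end{proof}

\begin{rmk}
The only property of $K_0>0$ used in this section is \eqref{root_est}. The theorem therefore holds with any positive constant for which that estimate is valid, including the one in \cite{RT}. The constant $C$ in (iii) then depends on $k$, $\ga$ and the chosen $K_0$.
\end{rmk}

\appendix
\section{Appendix}

The following is the geometric form of Siegel's finiteness theorem; see \cite[Chapter 10]{Beardon} or \cite[Chapter 4]{Katok}.

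\begin{thm}\label{finite_area}
Let $S$ be a connected oriented complete hyperbolic surface of finite area. Then $S$ is conformal to a closed Riemann surface of some genus $q$ with $p\geq0$ points removed, and its area is $2\pi(2q-2+p)$. For every sufficiently small $\ep>0$, the punctures have disjoint neighbourhoods isometric to the cusp
$$\big([0,\infty)\times(\mathbb R/\ep\mathbb Z),\ d\rho^2+e^{-2\rho}d\theta^2\big),$$
and removing the interiors of these cusps leaves a compact subsurface of $S$.
\end{thm}

One reads off from the metric that such a cusp has area $\ep$. Its boundary has length $\ep$ and geodesic curvature $+1$ with respect to the normal pointing into the cusp. The cusps for smaller $\ep$ are the subsets $\{\rho\geq\text{const}\}$, and these have empty intersection.

\end{document}
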